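\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\hC}{\widehat{\mathbf{C}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\vect}{\mathrm{vec}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Spatial-temporal separability at arbitrary sites:\\
a sharp central limit theorem and rate-optimal tests}
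\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonparametric tests of separability rest on a normal approximation for kernel
estimators of the space-time covariance. We prove this approximation for mixing
processes under a single condition on the weights, which is also necessary for
positively correlated Gaussian processes. The condition holds for every
configuration of sites and every spatial bandwidth as soon as the temporal
window is short relative to the record. The result extends and corrects the main
theorem of Bai, Dette and Yuan (2026), whose limiting covariance is in general
not the true one. We deduce pivotal tests of separability that need neither
smoothness nor undersmoothing. For random sites and H\"older smooth covariances
we determine the minimax detection rate, from sparse sampling to pure infill,
and show that these tests attain it.
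\end{abstract}

{\it Keywords and phrases:} best rank-one approximation, minimax testing,
mixing random fields, quadratic forms, spatial-temporal data

{\it AMS Classification:} 60F05, 62G10, 62G20, 62M30

\section{Introduction}

A space-time covariance is separable if it is the product of a function of the
spatial lag and a function of the temporal lag. This structure makes prediction
from large data sets feasible, and it should be checked before it is used. When
time series of length $T$ are recorded at $n$ irregular sites, the covariance at
a given lag has to be estimated by smoothing over pairs of sites, and a test
requires the joint distribution of several such estimators.

Kernel covariance estimators for random fields were studied by Hall and Patil
\cite{HP}. Li, Genton and Sherman \cite{LGS08} proved joint asymptotic normality
at fixed lags for lattice data, for a fixed set of stations, and for Poisson
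sites of constant intensity in a growing domain. They assume a moment bound for
the standardized estimator. Tests of separability based on sample covariances
were proposed in \cite{LGS07,SL}. The closest work is that of Bai, Dette and
Yuan \cite{BDY}, who condition on the sites and allow their density to increase.
Their Theorems 3.1--3.3 assert asymptotic normality at the rate $nTb^{3/2}$,
where $b$ is a bandwidth. They require $T\asymp n$, $b\asymp n^{-\eta}$ with
$4/7<\eta<1$ (and $\eta>4/5$ for inference), a density of sites of order
$o(b^{-1/3})$, a twice differentiable covariance, and lags that tend to
infinity.

In this paper we remove all of these restrictions. First, we show that the
estimators are asymptotically normal whenever the operator norm of their weight
matrix, aggregated over unit cells, is negligible compared with its Frobenius
norm. This is an analogue, for mixing fields at arbitrary sites, of de Jong's
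theorem for independent variables \cite{dJ}. For the estimator of \cite{BDY} the
condition reduces to $b\to0$, and it then holds for every realization of the
sites. We add one hypothesis on the form of the mixing bound, and we show that
it cannot simply be omitted. Second, we compute the limiting covariance in the
regime of \cite{BDY}. It involves the long-run variance in time and need not be
diagonal, and we give an example in which Theorems 3.1--3.3 of \cite{BDY} fail
as printed. Third, we construct pivotal tests at fixed lags. For sites in a
square of side $\lambda$ and covariances of smoothness $\gamma$, we prove that
the smallest detectable distance from separability has the order
\begin{equation}\label{rate}
\varepsilon_n=\frac1{\lambda\sqrt T}
+\Big(\frac{\lambda^2}{n^2T}\Big)^{\gamma/(2\gamma+2)}
+\Big(\frac\lambda n\Big)^{\gamma}.
\end{equation}

Section \ref{sec2} defines the estimator, Section \ref{sec3} contains the limit
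theory, and Section \ref{sec4} treats inference. The proofs are given in the
Appendix.

\section{The estimator and the deviation from separability}\label{sec2}

Let $\{X_z:z=(\s,t)\in\R^2\times\Z\}$ be a centered, second-order stationary
process with covariance $C(\h,v)$. It is observed at distinct sites
$\s_1,\dots,\s_n$ and times $1,\dots,T$. The sites are deterministic or
independent of $X$. In the second case $\Q$ denotes their law, and we condition
on them everywhere except in Section \ref{sec42}.

Fix $M$ and $N$, and consider lags $\h_1,\dots,\h_M\in\R^2$ and
$0\le v_1<\dots<v_N$. Let $K\ge0$ be a bounded symmetric kernel with integral
one, supported in $[-1,1]$ and non-increasing on $[0,1]$. Given widths
$w_1,w_2,w_3>0$, we put
\begin{equation}\label{est}
\hat C_{kl}=\sum_{i\ne i'}\sum_{t\ne t'}W^S_k(i,i')\,W^T_l(t,t')\,
X_{(\s_i,t)}X_{(\s_{i'},t')},\qquad \hC=(\hat C_{kl})\in\R^{M\times N},
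\end{equation}
where
\[
W^S_k(i,i')\propto\prod_{j=1}^2K\Big(\frac{s_{i,j}-s_{i',j}-h_{k,j}}{w_j}\Big),
\qquad W^T_l(t,t')\propto K\Big(\frac{|t-t'|-v_l}{w_3}\Big).
\]
Both matrices have zero diagonal and are normalized to have sum one. We always
assume that this normalization is possible. The estimator of \cite{BDY}
corresponds to $(w_1,w_2,w_3)=(\lambda_1b,\lambda_2b,Tb)$, where
$\lambda_1,\lambda_2$ are the scales of the sampling region. For integer $v_l$,
the choice $w_3<1$ means that there is no smoothing in time, and the target of
$\hC$ is
\[
\bC=\big(\tfrac12\{C(\h_k,v_l)+C(\h_k,-v_l)\}\big)_{k,l}.
\]
Following \cite{BDY}, we measure the deviation from separability by
\[
D(\bC)=\min_{\mathrm{rank}(\mathbf B)\le1}\|\bC-\mathbf B\|_F^2
=\sum_{j\ge2}\sigma_j^2(\bC),
\]
where $\sigma_1\ge\sigma_2\ge\dots$ are the singular values. The function
$D^{1/2}$ is a distance to a set and is therefore $1$-Lipschitz.

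\begin{remark}\label{rankone}
Write $\bC_w=E\hC$. If $C(\h,v)=C_S(\h)C_T(v)$, then
\[
(\bC_w)_{kl}=\sum_{i,i'}W^S_k(i,i')C_S(\s_i-\s_{i'})\cdot
\sum_{t,t'}W^T_l(t,t')C_T(t-t').
\]
Thus $D(\bC_w)=0$ for all sites and all widths. Smoothing bias does not disturb
the null hypothesis, and we may center at $\bC_w$.
\end{remark}

\section{Asymptotic properties of the covariance estimator}\label{sec3}

\subsection{Technical assumptions}

Limits are taken along an arbitrary sequence of problems. Unless stated
otherwise, $n$, $T$, the sites, lags and widths, and the process itself may vary
along the sequence. The constants and functions in the following assumption are
fixed. For finite sets $U,V\subset\R^2\times\Z$, let $d(U,V)$ be their Euclidean
distance. Let $\beta(U,V)$ be the total variation distance between the law of
$(X_U,X_V)$ and the product of the laws of $X_U$ and $X_V$.

\begin{assumption}\label{A}
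For some $p>4$ we have $\sup_zE|X_z|^p\le\kappa$. For all disjoint finite sets,
\begin{equation}\label{mix}
\beta(U,V)\le\Psi(|U|,|V|)\,\beta(d(U,V)),
\end{equation}
where $\beta(\cdot)$ is non-increasing, $\beta(0)=1$ and
$\beta(r)^{1-4/p}=O(r^{-22})$. In addition, one of the following holds:
\begin{itemize}
\item[(D1)] $\beta(r)=O(r^{-a})$ for every $a>0$ (and $\Psi$ is arbitrary);
\item[(D2)] $\beta(U,V)\le\kappa(1+\mathrm{diam}\,U)^3\beta(d(U,V))$ for all
disjoint finite $U,V$.
\end{itemize}
\end{assumption}

Inequality \eqref{mix} is Assumption 3.2 of \cite{BDY}. The moment and decay
conditions are weaker than those used there. Indeed, \cite{BDY} requires moments
of order $p=4(1+\delta)$ for products of four observations. Its conditions
(T4)(3) and (T4)(6) give $q_n\le b^{-1/6}$ and $\beta(q_n)^{1-4/p}=o(b^5)$ for
some sequence $q_n$, whence $\beta(r)^{1-4/p}=o(r^{-30})$. We have not optimized
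the exponent $22$, and slower decay is allowed in the special designs of
\cite{LGS08}.

Condition (D1) covers geometric mixing, which is the case worked out in
\cite{BDY}. Condition (D2) is of the type used by Bolthausen \cite{Bol} and
permits polynomial rates. Proposition \ref{psi} explains why \eqref{mix} alone
is not enough.

\subsection{Weak convergence}

The \emph{cell} $[z]\in\Z^3$ of a point $z$ is its coordinatewise integer part.
For a matrix $A=(a(z,z'))$ indexed by the observed points, define
\[
\bar A(x,y)=\sum_{[z]=x,\,[z']=y}|a(z,z')|,\qquad x,y\in\Z^3 .
\]
Consider a fixed number of symmetric matrices $A_1,\dots,A_J$, not all zero, and
put
\begin{equation}\label{Frho}
Q_j=\sum_{z,z'}a_j(z,z')X_zX_{z'},\qquad
F=\max_j\|\bar A_j\|_F,\qquad \rho=\max_j\|\bar A_j\|_{op}.
\end{equation}
Let $Q=(Q_1,\dots,Q_J)^\top$ and $\Gamma=F^{-2}\Cov(Q)$, and let $d_P$ denote
the Prokhorov distance. The next theorem does not use stationarity.

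\begin{theorem}\label{main}
Let Assumption \ref{A} hold.
\begin{itemize}
\item[(a)] The matrix $\Gamma$ is bounded. If $\rho/F\to0$, then
\begin{equation}\label{clt}
d_P\Big(\mathcal L\big(F^{-1}(Q-EQ)\big),\,N(0,\Gamma)\Big)\to0 .
\end{equation}
\item[(b)] Suppose that the $A_j$ have non-negative entries and that $X$ is
Gaussian, with non-negative covariances that are at least $c_0>0$ within each
cell. Then $\Var(Q_j)\asymp\|\bar A_j\|_F^2$, and \eqref{clt} holds if and only
if $\rho/F\to0$.
\end{itemize}
\end{theorem}

From now on $Q=\vect(\hC)$, so that $F$, $\rho$ and $\Gamma$ refer to the
matrices
\begin{equation}\label{kron}
A_{kl}=\tfrac12\big(W^S_k+(W^S_k)^\top\big)\otimes W^T_l .
\end{equation}
The rate $F$ can be computed from the sites.

\begin{corollary}\label{anydesign}
Let Assumption \ref{A} hold, let $v_N<T$ and suppose that
$(1+w_3)/(T-v_N)\to0$. Then \eqref{clt} holds for every sequence of site
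configurations, spatial lags and spatial widths. It also holds if the $W^S_k$
are replaced by arbitrary non-zero real matrices.
\end{corollary}

For random sites we can identify $F$ and also treat bounded $T$.

\begin{assumption}\label{design}
The lags are fixed, the $2M$ vectors $\pm\h_k$ are distinct, and the $v_l$ are
positive integers. Moreover $T\ge2v_N$ and $w_3<1$. The sites are independent
with density $\lambda^{-2}f(\cdot/\lambda)$, where $f$ is a density on $[0,1]^2$
that is bounded away from $0$ and $\infty$, and
$\lambda\ge\lambda_0:=2\max_k\|\h_k\|+2$.
\end{assumption}

\begin{corollary}\label{random}
Let Assumptions \ref{A} and \ref{design} hold, let $w_1=w_2=w\le1$, and suppose
that $nw/\lambda\to\infty$. Then, in $\Q$-probability,
\[
F^2\asymp\frac1T\Big(\frac1{\lambda^2}+\frac{\lambda^2}{n^2w^2}\Big),
\]
and $\rho/F\to0$ if and only if $\lambda^2T\to\infty$.
\end{corollary}

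The condition $nw/\lambda\to\infty$ says that the expected number of pairs of
sites in a window diverges. The normal approximation is then valid whenever
$F\to0$, with no relation between $n$ and $T$ and no upper limit on the density
of the sites.

\begin{proposition}\label{psi}
For every $a>0$ there are a function $\Psi$ and a sequence of processes with the
following properties. Any four distinct variables are independent and standard
normal, and \eqref{mix} holds with $\beta(r)=(1+r)^{-a}$. Nevertheless
\eqref{clt} fails for an estimator \eqref{est} with $\rho/F\to0$.
\end{proposition}

\subsection{Diverging lags and a single bandwidth}

We now turn to the setting of \cite{BDY}. Let $\s_i=\Lambda\mathbf x_i$, where
$\Lambda=\mathrm{diag}(\lambda_1,\lambda_2)$, $\lambda_1,\lambda_2\ge1$, and the
$\mathbf x_i$ are independent with a fixed bounded density $f$ on $[-1,1]^2$.
Let $(w_1,w_2,w_3)=(\lambda_1b,\lambda_2b,Tb)$ with $b\le1$. Write
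$K_l(x)=K(x-v_l/(Tb))$, and define a number $\tau_*^2$ and an $N\times N$ matrix
$\mathbf R$ by
\[
\tau_*^2=\Big(\sum_{u\in\Z}C(\mathbf 0,u)\Big)^2\,
\frac{(\int K^2)^3}{2\int f^2},\qquad
\mathbf R_{ll'}=\frac{\int_0^\infty K_lK_{l'}}
{\int K^2\,\int_0^\infty K_l\,\int_0^\infty K_{l'}} .
\]

\begin{theorem}\label{explicit}
Let $X$ be a fixed process satisfying Assumption \ref{A}. Suppose that
$n,T\to\infty$, $v_N/T\to0$ and $\Lambda^{-1}\h_k\to0$ for all $k$.
\begin{itemize}
\item[(a)] We have $\rho/F\to0$ in $\Q$-probability if and only if $b\to0$. In
that case \eqref{clt} holds for every realization of the sites.
\item[(b)] Suppose that $Tb\to\infty$, $nb\to\infty$, $nb^2\to0$ and
$n^2b^2/(\lambda_1\lambda_2)\to0$. Suppose also that the $2M$ windows
$\pm\h_k+\Lambda[-b,b]^2$ are disjoint and that their distance from the origin
tends to infinity. Then, in $\Q$-probability,
\[
d_P\Big(\mathcal L\big(nTb^{3/2}\vect(\hC-\bC_w)\big),\,
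N(0,\tau_*^2\,\mathbf R\otimes I_M)\Big)\to0 .
\]
\end{itemize}
\end{theorem}

The four rate conditions in (b) follow from the assumptions of
\cite[Theorem 3.3]{BDY}. The limiting covariance stated there is
$\tau^2I_{MN}$, where $\tau^2$ is obtained from $\tau_*^2$ on replacing
$\sum_uC(\mathbf0,u)$ by $C(\mathbf0,0)$. There are two differences. The
temporal window contains a growing number of lags, so serial correlation enters
the variance. For the temporal correlation $e^{-|v|}$, for instance,
$\tau_*^2/\tau^2=\coth^2(1/2)\approx4.7$. Moreover, if $v_N=o(Tb)$, as for
logarithmic lags, then every entry of $\mathbf R$ tends to $2$ and the columns
of $\hC$ become perfectly correlated.

\begin{proposition}\label{printed}
(a) There is an example that satisfies all assumptions of Theorems 3.1--3.3 in
\cite{BDY}, as printed, and violates their conclusions.

(b) If the derivative bounds (E2) of \cite{BDY} are imposed on a region that
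includes the evaluation lags, that is, if $c\ge1$ in their Assumption 3.6, then
the assumptions of these theorems are contradictory.
\end{proposition}

The reason for (b) is that mixing and (E2) force the covariance at the
evaluation lags below the noise level. This is why fixed lags are needed for
inference.

\section{Statistical applications}\label{sec4}

In this section $M,N\ge2$, and we assume that the fourth moments of $X$ are
invariant under shifts in time. The $W^S_k$ may be arbitrary non-zero real
matrices.

\subsection{Pivotal tests and confidence intervals}

Put $m=(M-1)(N-1)$ and fix an integer $B>m$. Divide the record into $B$
consecutive stretches of length $\lfloor T/B\rfloor$, and let
$\hC^{(1)},\dots,\hC^{(B)}$ be the corresponding estimators, with average
$\overline\bC$. Here $\bC_w$, $F$ and $\Gamma$ refer to a single stretch; they
are the same for all stretches. Let the columns of $\hat U$ and $\hat V$ be
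orthonormal bases of the orthogonal complements of the leading left and right
singular vectors of $\overline\bC$. Let $\bar Z$ and $S$ be the sample mean and
sample covariance matrix of the vectors
$Z_j=\vect(\hat U^\top\hC^{(j)}\hat V)\in\R^m$. Then
$\|\bar Z\|^2=D(\overline\bC)$. For a fixed $\epsilon\ge0$, we reject
separability if
\begin{equation}\label{test}
H=\frac{B(B-m)}{(B-1)m}\,\bar Z^\top(S+\epsilon F^2I_m)^{-1}\bar Z
\end{equation}
exceeds the $(1-\alpha)$-quantile of the Fisher distribution
$\mathcal F_{m,B-m}$. We set $H=\infty$ if the inverse does not exist. The
contrasts are those of the rank test in \cite{KP}, and the use of a fixed number
of batches follows \cite{IM}. We call $\Gamma$ \emph{non-degenerate} if its
smallest eigenvalue stays away from zero.

\begin{theorem}\label{pivot}
Let Assumption \ref{A} hold and let $1+v_N+w_3=o(T)$.
\begin{itemize}
\item[(a)] Suppose that $C$ is separable and $\|\bC_w\|_F/F\to\infty$. If
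$\epsilon=0$ and $\Gamma$ is non-degenerate, then
$H\xrightarrow{d}\mathcal F_{m,B-m}$. If $\epsilon>0$, then
$\limsup\PP(\text{reject})\le\alpha$ without any condition on $\Gamma$.
\item[(b)] For every $\epsilon\ge0$ we have
$\PP(\text{accept})\lesssim F^2/D(\bC_w)$.
\item[(c)] Suppose that $F\to0$, $\bC_w\to\bC_\infty$ and $\Gamma$ is
non-degenerate. Let $\phi$ be continuously differentiable near $\bC_\infty$,
with non-zero gradient at $\bC_\infty$. If $\bar\phi$ and $s_\phi^2$ are the
sample mean and variance of the values $\phi(\hC^{(j)})$, then
$\sqrt B(\bar\phi-\phi(\bC_w))/s_\phi\xrightarrow{d}t_{B-1}$.
\end{itemize}
\end{theorem}

Part (c) applies to $\phi=D$ when $\sigma_1(\bC_\infty)>\sigma_2(\bC_\infty)>0$.
It gives confidence intervals for $D(\bC_w)$ and, by duality, tests of the
relevant hypotheses $D\le\Delta$ and $D\ge\Delta$ considered in \cite{BDY}. One
may replace $\bC_w$ by $\bC$ if $\|\bC_w-\bC\|_F=o(F)$.

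\begin{remark}
Non-degeneracy holds under natural conditions. Take the kernel weights of
Corollary \ref{random} with $w\to0$. Suppose that $X$ has an independent
additive Gaussian component whose spectral density on $\R^2\times[-\pi,\pi]$ is
at least $c(1+\|\xi\|)^{-a}$. In law we can then split off an independent
Gaussian component with covariance $g(\h)1\{v=0\}$, where $g\ge0$ is smooth,
non-zero and has small support. The variance of a quadratic form in $X$ is at
least that of the same form in this component, because the two pure terms and
the cross term are uncorrelated. For this component the $\hat C_{kl}$ are
eventually uncorrelated. Their variances are of order $F^2$ by the proof of
Theorem \ref{main}(b), applied with smaller cells; subdividing the cells changes
$\|\bar A\|_F$ by a bounded factor.
\end{remark}

\subsection{The detection boundary}\label{sec42}

In this subsection probabilities include the randomness of the sites. Fix
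$\gamma>0$ and a ball around each $\h_k$ whose closure avoids the origin. Let
$\mathcal P_\gamma$ be the class of processes that satisfy Assumption \ref{A}
with given constants, have $\|\bC\|_F\ge1/\kappa$, and for which the functions
$C(\cdot,\pm v_l)$ have $\gamma$-H\"older norm at most $\kappa$ on these balls.
A nugget effect is allowed. We take the constants of the class large enough, in
terms of $\gamma$ and the lags only, so that it contains the Gaussian processes
of bounded range constructed in Section \ref{lower}. Recall $\varepsilon_n$ from
\eqref{rate}.

\begin{theorem}\label{minimax}
Let Assumption \ref{design} hold, let $\lambda/n\to0$ and fix $\eta\in(0,1)$.
\begin{itemize}
\item[(a)] There are spatial weights and a constant $L$ such that
\[
\limsup\ \sup_{\mathcal P_\gamma}\PP(\|\hC-\bC\|_F>L\varepsilon_n)\le\eta .
\]
Suppose that $T\to\infty$ and use these weights in the test \eqref{test}, with a
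given $\epsilon>0$. Its asymptotic level is at most $\alpha$, uniformly over the
separable members of $\mathcal P_\gamma$. For $L$ large enough, its asymptotic
type II error is at most $\eta$, uniformly over the members with
$D(\bC)\ge L^2\varepsilon_n^2$.
\item[(b)] There is a constant $c>0$ such that, eventually, $\mathcal P_\gamma$
contains a separable process and a process with $D(\bC)\ge c^2\varepsilon_n^2$
for which the joint laws of sites and data have total variation distance at most
$\eta$.
\end{itemize}
\end{theorem}

Thus $\varepsilon_n$ is the minimax rate both for estimating $\bC$ and for
detecting non-separability. Its three terms reflect the volume of the domain,
the usual balance of bias and variance, and the spacing of the observed lags. A
term of the last kind is known for functional data on a common design \cite{CY}.
The bandwidth that attains the rate depends on $\gamma$; we do not address
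adaptation, nor pivotal inference for bounded $T$.

\appendix
\section*{Appendix}
Appendix \ref{appA} proves the main results, using three lemmas from Appendix
\ref{appB}. We write $\|\cdot\|_q$ for the $L^q$ norm and $|\cdot|$ for the
maximum norm on $\Z^3$. Constants implied by $\lesssim$ do not vary along the
sequence of problems.

\section{Proofs of main results}\label{appA}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1 (reduction to bounded variables).} Choose $q\in(4,p)$ so close to
$p$ that $\beta(r)^{1-4/q}=O(r^{-10})$. Lemma \ref{cumlemma} with $k=2$ shows
that $\Gamma$ is bounded. By passing to subsequences and using the
Cram\'er--Wold device, it suffices to consider one symmetric matrix $A$ with
$\|\bar A\|_F\le1$ and $\rho=\|\bar A\|_{op}\to0$. With $W=Q-EQ$ and
$\sigma^2=EW^2\lesssim1$, we must show that
\begin{equation}\label{goal}
Ee^{itW}-e^{-t^2\sigma^2/2}\to0\qquad(t\in\R).
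\end{equation}
Let $X'_z$ be the centered version of $X_z1\{|X_z|\le R\}$. Then
$\|X_z-X_z'\|_q\lesssim R^{1-p/q}$ and
\[
X^\top AX-X'^\top AX'=(X-X')^\top A(X+X').
\]
By Lemma \ref{cumlemma} this difference has variance $\lesssim R^{2(1-p/q)}$,
which is uniformly small for large $R$. The mixing conditions pass to $X'$. We
may therefore assume that the $X_z$ are uniformly bounded.

\medskip\noindent
\textbf{Step 2 (the case (D1)).} Lemma \ref{cumlemma} applies with $q=\infty$
for every $k$. Hence every cumulant of $W$ of order at least three is
$O(\rho)$, and \eqref{goal} follows by the method of moments.

\medskip\noindent
\textbf{Step 3 (the case (D2): a decoupling bound).} Now Lemma \ref{cumlemma}
applies with $q=\infty$ for $k\le4$. We use the characteristic function method
of Tikhomirov \cite{Tik} and Bolthausen \cite{Bol}. For a cell $x$ and an
integer $r\ge1$, call an observed point $z$ \emph{near} if $|[z]-x|\le r$ and
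\emph{far} otherwise. Put $\xi_{zz'}=X_zX_{z'}-EX_zX_{z'}$ and
\[
Y_x=\sum_{[z]=x}\sum_{z'}a(z,z')\xi_{zz'},\qquad
W_{x,r}=\sum_{z,z'\text{ far}}a(z,z')\xi_{zz'},
\]
\[
y_x^2=\sum_{x'}\bar A(x,x')^2,\qquad y_{x,r}^2=\sum_{|x'-x|\le r}y_{x'}^2 .
\]
Then $W=\sum_xY_x$, $y_x\le\rho$, $\sum_xy_x^2\le1$ and
$\sum_xy_{x,r}^2\lesssim r^3$. Lemma \ref{cumlemma}, applied to submatrices of
$A$, gives
\begin{equation}\label{four}
\|Y_x\|_4\lesssim y_x,\qquad \|W-W_{x,r}\|_4\lesssim y_{x,r}.
\end{equation}
We claim that every complex function $G$ of the far variables satisfies
\begin{equation}\label{dec}
|E[Y_xG]|\lesssim r^{-11}y_x\|G\|_4 .
\end{equation}

Consider first the terms of $Y_x$ with $z'$ near. If $\|z-z'\|\le r/2$, apply
(D2) to $U=\{z,z'\}$ and the far points. Otherwise apply (D2) to $U=\{z\}$ and
the far points together with $z'$, and bound $E[X_zX_{z'}G]$ and $E[X_zX_{z'}]$
separately. In both cases the two sets are at distance at least $r/2$, and
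\eqref{dav} gives $|E[\xi_{zz'}G]|\lesssim(r^{-19})^{3/4}\|G\|_4$. By the
Cauchy--Schwarz inequality these terms have total weight $\lesssim r^{3/2}y_x$.
Their sum therefore obeys \eqref{dec}.

The remaining terms contribute $Eh$, where $h=Y'(G-EG)$ and
\[
Y'=\sum_{[z]=x}\ \sum_{z'\text{ far}}a(z,z')X_zX_{z'} .
\]
Let $\tilde E$ refer to the law under which the variables in the cell $x$ are
independent of the far variables, both groups keeping their distributions. Then
$\tilde Eh=0$. Since $|EX_zX_{z'}|\lesssim(1+|[z]-[z']|)^{-22}$, we have
$|EY'|\lesssim y_x$, so that $\|Y'\|_4\lesssim y_x$ by Lemma \ref{cumlemma}. The
same bound holds under $\tilde E$, because each joint cumulant is then either
unchanged or zero. By (D2) the two laws have total variation distance
$\lesssim r^{-22}$. The Cauchy--Schwarz inequality yields
\[
|Eh-\tilde Eh|\lesssim r^{-11}(E|h|^2+\tilde E|h|^2)^{1/2}
\lesssim r^{-11}y_x\|G\|_4,
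\]
which proves \eqref{dec}.

Let $g$ be a Lipschitz function. Since $EY_x=0$ and $W_{x,j}=0$ for large $j$,
\[
E[Y_xg(W_{x,r})]=\sum_{j\ge r}E\big[Y_x\{g(W_{x,j})-g(W_{x,j+1})\}\big].
\]
By \eqref{four}, \eqref{dec} and $\sum_xy_xy_{x,j+1}\lesssim j^{3/2}$, we obtain
\begin{equation}\label{tele}
\sum_x|E[Y_xg(W_{x,r})]|\lesssim\mathrm{Lip}(g)\,r^{-8}.
\end{equation}

\medskip\noindent
\textbf{Step 4 (the case (D2): a variance bound).} Let $R_x=W-W_{x,r}$ and
$V=\sum_xY_xR_x$. We show that
\begin{equation}\label{varV}
\Var(V)\lesssim r^3\rho .
\end{equation}
Write $\xi_e=\xi_{z_{2e-1}z_{2e}}$. The variance is a weighted sum over
$z_1,\dots,z_8$ of the terms
\begin{align*}
\Cov(\xi_1\xi_2,\xi_3\xi_4)={}&\cum(\xi_1,\xi_2,\xi_3,\xi_4)\\
&+\Cov(\xi_1,\xi_3)\Cov(\xi_2,\xi_4)+\Cov(\xi_1,\xi_4)\Cov(\xi_2,\xi_3).
\end{align*}
In this sum $[z_3]$ or $[z_4]$ lies within distance $r$ of $[z_1]$. We take
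absolute values, drop the corresponding constraint on $z_5,\dots,z_8$, and assume
by symmetry that $|[z_3]-[z_1]|\le r$. The cumulant term contributes $O(\rho)$
by Lemma \ref{cumlemma}.

Expand the two products as in the proof of that lemma. Each resulting graph has
two components, one containing the index $1$ and the other the index $3$. Fix
the offsets within the blocks, and also the difference $[z_3]-[z_1]$, which has
$(2r+1)^3$ possible values. After a shift of the matrices, this identifies one
vertex of the first component with one vertex of the second. The new graph is
connected, has four edges and has minimal degree at least two. Lemma \ref{graph}
bounds its sum by $\rho$. Summation over the offsets gives \eqref{varV}.

\medskip\noindent
\textbf{Step 5 (the case (D2): conclusion).} We have
\[
|e^{itW}-e^{itW_{x,r}}-itR_xe^{itW}|\le t^2R_x^2/2,\qquad
\sum_xE[|Y_x|R_x^2]\lesssim\sum_xy_xy_{x,r}^2\lesssim r^3\rho .
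\]
Inequality \eqref{tele} with $g(u)=u$ gives $|EV-\sigma^2|\lesssim r^{-8}$. Use
it once more with $g(u)=e^{itu}$, and apply \eqref{varV}. For
$\zeta(t)=Ee^{itW}$ this gives, uniformly for bounded $t$,
\[
\zeta'(t)=i\sum_xE[Y_xe^{itW}]
=-t\sigma^2\zeta(t)+O\big(r^{-8}+r^3\rho+r^{3/2}\rho^{1/2}\big).
\]
Multiply by $e^{t^2\sigma^2/2}$ and integrate. Letting first $\rho\to0$ and then
$r\to\infty$ proves \eqref{goal}.

\medskip\noindent
\textbf{Step 6 (part (b)).} Let $\Sigma$ be the covariance matrix of the data.
For $k\ge2$ the $k$th cumulant of $Q_j$ is $2^{k-1}(k-1)!\,\tr[(A_j\Sigma)^k]$.
All entries are non-negative. Retaining only covariances within cells therefore
gives $\tr[(A_j\Sigma)^k]\ge c_0^k\,\tr(\bar A_j^k)$. For $k=2$ this is the
lower bound for the variance. For $k=4$ it shows that the fourth cumulant is at
least $48c_0^4\|\bar A_j\|_{op}^4$. The eigenvalues of $A_j\Sigma$ are real, so
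$|\tr[(A_j\Sigma)^k]|\le\{\tr[(A_j\Sigma)^2]\}^{k/2}\lesssim F^k$. Hence all
moments of $(Q_j-EQ_j)/F$ are bounded. By uniform integrability, \eqref{clt}
forces its fourth cumulant to vanish in the limit. Thus $\rho/F\to0$. \qed

\subsection{Proofs of Corollaries \ref{anydesign} and \ref{random}}

Each cell contains a single time point. By \eqref{kron},
$\bar A_{kl}=\bar A^S_k\otimes W^T_l$, where $\bar A_k^S$ is the symmetrized
spatial matrix aggregated over spatial cells. Both norms are multiplicative
under Kronecker products. Write $W^T_l(t,t')=\omega_{|t-t'|}$. At most $2w_3+1$
of the $\omega_u$ are non-zero, and these have $u\le v_N+w_3$. Hence
\begin{equation}\label{temporal}
\|W^T_l\|_{op}^2\le\Big(2\sum_u\omega_u\Big)^2\le4(2w_3+1)\sum_u\omega_u^2,
\qquad \|W^T_l\|_F^2\ge2(T-v_N-w_3)\sum_u\omega_u^2 .
\end{equation}
Since $\|\bar A^S_k\|_{op}\le\|\bar A^S_k\|_F$, we get
$\rho^2/F^2\le(4w_3+2)/(T-v_N-w_3)$. This proves Corollary \ref{anydesign}.

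In Corollary \ref{random} we have $\|W_l^T\|_F^2\asymp1/T$ and
$\|W^T_l\|_{op}\lesssim1/T$. Up to constants, the spatial kernel lies between
the indicators of two squares with sides of order $w$. We apply Lemma
\ref{pairs} to both squares, with $\mu=n^2w^2/\lambda^2$. The normalizing sum is
of order $\mu$ with probability tending to one. The operator norm of a symmetric
matrix is at most its largest absolute row sum. Therefore
\[
\|\mu\bar A^S_k\|_F^2=O_\Q\big(\mu(1+\mu/\lambda^2)\big),\qquad
\|\mu\bar A^S_k\|_{op}^3=O_\Q\big(\mu(1+\mu/\lambda^2)^2\big).
\]
For the smaller square, consider the numbers of pairs that join two given cells.
They are integers with sum $\mathcal N\asymp\mu$, and only $O(\lambda^2)$ of
them are non-zero. Hence
$\|\mu\bar A^S_k\|_F^2\gtrsim\mathcal N+\mathcal N^2/\lambda^2$. This gives the
order of $F^2$, and also
\[
(\rho/F)^6=O_\Q\big(T^{-3}(\mu^{-1}+\lambda^{-2})\big).
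\]
The right side tends to zero if $\lambda^2T\to\infty$. If $\lambda^2T$ is
bounded along a subsequence, then the $\bar A_{kl}$ have bounded rank there, and
$\rho/F$ stays away from zero. \qed

\subsection{Proof of Proposition \ref{psi}}

We use a parity construction in the spirit of \cite{BP}. Take an odd integer
$L\ge\max(5,2a)$, two sites at distance one, and $T=L\ell$ with $\ell\to\infty$.
Let $\h_1=\s_1-\s_2$ and $v_1=1$, with small widths. Under $\PP_0$ let all $X_z$
be independent and standard normal. Divide the record into $L$ blocks of length
$\ell$ and put
\[
S_j=\ell^{-1/2}\sum_{t,\,t+1\text{ in block }j}
\big(X_{(\s_1,t)}X_{(\s_2,t+1)}+X_{(\s_1,t+1)}X_{(\s_2,t)}\big).
\]
Under $\PP_0$ the $S_j$ are independent and symmetric, and they converge in law
to $Z\sim N(0,2)$. Define $d\PP=(1+\prod_{j=1}^L\sin S_j)\,d\PP_0$.

For a finite set $U$, the density of $X_U$ with respect to its law under $\PP_0$
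is $1+\prod_jE_0[\sin S_j\mid X_U]$, and the factors are independent. Delete
from $S_j$ the at most $2|U|$ products that involve $U$. The remainder is
symmetric and independent of $X_U$. Hence each factor has $L^1$ norm at most
$(2|U|/\ell)^{1/2}$, and some factor vanishes if $|U|<L$. In particular, any
four variables are independent and standard normal. Applying the bound to $U$,
$V$ and $U\cup V$ gives $\beta(U,V)\le3\{2(|U|+|V|)/\ell\}^{L/2}$. Also
$\beta(U,V)=0$ if $d(U,V)>L\ell$, since one of the two sets then contains no
observed point. This proves \eqref{mix}.

By \eqref{temporal}, $\rho/F\to0$. Moreover $\hat C_{11}/F=c\sum_jS_j+o_\PP(1)$
for some $c>0$. The characteristic function of $\sum_jS_j$ at the point $1$
tends to $e^{-L}+(iE\sin^2Z)^L$. This number is not real, so \eqref{clt} fails.
\qed

\subsection{Proof of Theorem \ref{explicit}}

Put $\mu=n^2b^2$, and let $K_{k,ii'}$ be the unnormalized spatial weights. The
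density of $\mathbf x_1-\mathbf x_2$ is bounded and continuous, and it equals
$\int f^2$ at the origin. For $j=1,2$ the sum $\sum_{i\ne i'}K^j_{k,ii'}$ has
variance $O(\mu+\mu^2/n)$, because disjoint pairs are independent.

(a) Sufficiency is Corollary \ref{anydesign}. Suppose that $b\ge b_0>0$ along a
subsequence. With probability tending to one, the two normalizing sums are of
orders $n^2$ and $T^2$, so the entries of $A_{kl}$ are $O((nT)^{-2})$. Let $n_x$
be the number of observed points in the cell $x$, and put
$L=T\min(n,\lambda_1\lambda_2)$. Then
$F\lesssim(nT)^{-2}\sum_xn_x^2=O_\Q(1/L)$. On the other hand, the entries of
$\bar A_{kl}$ sum to one and only $O(L)$ cells are occupied. Hence
$\rho\gtrsim1/L$.

(b) Here $\mu\to\infty$ and $b\to0$. By the preliminary remarks,
$\mu^{-1}\sum K^j_{k,ii'}\to(\int K^j)^2\int f^2$ in probability. Thus
\begin{equation}\label{sp}
\mu\|W^S_k\|_F^2\to\Big(\int K^2\Big)^2\Big/\int f^2 .
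\end{equation}
The kernel has bounded variation, $Tb\to\infty$ and $v_N+Tb=o(T)$. Riemann sums
therefore give, for fixed integers $u,u'$,
\begin{equation}\label{te}
2T^2b\sum_{t,t'}W^T_l(t,t')W^T_{l'}(t+u,t'+u')=\mathbf R_{ll'}\int K^2+o(1).
\end{equation}

Call $(i,i')$ \emph{active} if $\s_i-\s_{i'}\in\h_k+\Lambda[-b,b]^2$ for some
$k$. Since the windows are disjoint, $k$ is unique and the reverse of an active
pair is not active. Fix $r\ge1$. Call two distinct active pairs \emph{close} if
a site of one and a site of the other lie in cells at distance at most $r$. The
expected number of close couples is
\[
O\big(n^3b^4+r^2n^4b^4/(\lambda_1\lambda_2)\big)=o(\mu).
\]
There are $O_\Q(\mu)$ active pairs. It follows that
$\|\bar A_k^S\|_F^2=O_\Q(1/\mu)$ and $F^2=O_\Q(1/(\mu T^2b))$.

The covariance of $\hat C_{kl}$ and $\hat C_{k'l'}$ is a weighted sum of
\[
C(z_1-z_3)C(z_2-z_4)+C(z_1-z_4)C(z_2-z_3)+\cum(X_{z_1},X_{z_2},X_{z_3},X_{z_4}).
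\]
By the last assertion of Lemma \ref{cumlemma}, we may restrict each factor to
points whose cells have diameter at most $r$, at the cost of an error
$O(\delta(r)F^2)$. The cumulant then eventually disappears, since the two sites
of an active pair are far apart. Two distinct active pairs contribute only if
they are close, and by \eqref{te} their total contribution is
$o_\Q(1/(\mu T^2b))$. For two identical pairs we have $k=k'$, and only the first
product survives. What remains is
\[
1\{k=k'\}\,\|W^S_k\|_F^2\sum_{|u|,|u'|\le r}C(\mathbf0,u)C(\mathbf0,u')
\sum_{t,t'}W^T_l(t,t')W^T_{l'}(t+u,t'+u').
\]
Insert \eqref{sp} and \eqref{te}, and let $r\to\infty$. Since
$\mu T^2b=(nT)^2b^3$, we find that
\[
(nT)^2b^3\Cov(\vect\,\hC)-\tau_*^2\,\mathbf R\otimes I_M\to0
\]
in probability. Together with (a) and $nTb^{3/2}F=O_\Q(1)$, this proves (b).
\qed

\subsection{Proof of Proposition \ref{printed}}

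The labels (T1)--(T4) and (E1)--(E3), and the symbols $e_n$, $q_n$ and $\xi$,
are those of \cite{BDY}.

(a) Let $(\zeta_j)$ be a unit Poisson process in $\R^3$, marked with independent
symmetric signs $\varsigma_j$ and radii $R_j$ such that $R_j-1$ is standard
exponential. Let $g\ge0$ be smooth, radial and positive exactly on the open unit
ball. Put $X_z=\sum_j\varsigma_jg((z-\zeta_j)/R_j)$. This process is strictly
stationary, has all moments, and has the smooth positive covariance
$C(z)=E[R_1^3(g*g)(z/R_1)]$. We have
$C(z)\gtrsim\PP(R_1\ge\|z\|)\gtrsim e^{-\|z\|}$. The first and second
derivatives of $C$ are bounded by a multiple of
$E[R_1^31\{2R_1\ge\|z\|\}]\lesssim e^{-\|z\|/3}$. The balls that meet only $U$,
only $V$, or both form independent Poisson processes. Hence
\[
\beta(U,V)\le3\,\PP(\text{some ball meets }U\text{ and }V)
\lesssim|U|e^{-d(U,V)/3}.
\]

Take $T=n$, $\lambda_1=\lambda_2=\sqrt n$, uniform $f$ and $b=n^{-0.85}$. Then
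$nTb^{2.5}\to0$, and (T1)--(T4) hold with $\xi=0.1$ and $q_n$ a large multiple
of $\log n$. Take $e_n=6\log n$ and the single lag $\h_1=(0.1\log n,0)$,
$v_1=\lceil0.1\log n\rceil$. Beyond $e_n$ the derivatives of $C$ are
$O(n^{-2})$, which gives (E2) and (E3). Also
$nTb^{3/2}C(\h_1,v_1)\gtrsim n^{0.725-0.2}$, which gives (E1).

Theorem \ref{explicit}(b) applies, and $v_1=o(Tb)$. The limiting variance is
thus $2\tau_*^2>2\tau^2$. No centering that depends only on the sites can turn
this limit into $N(0,\tau^2)$.

(b) Let $(\h,v)$ be an evaluation lag. By \eqref{dav} and (T4)(1),
$|C(\h,u)|=o(1/(nT))$ for integers $u\ge q_n$. By (E2) and (E3),
$|\partial_u^2C(\h,u)|\lesssim T^{-2}$ for $u\ge v$. Linear extrapolation from
$\lceil v\rceil+q_n$ and $\lceil v\rceil+2q_n$ gives
$|C(\h,v)|\lesssim q_n^2/T^2$, because $n\asymp T$. By (T4)(3),
$nTb^{3/2}|C(\h,v)|\lesssim q_n^2b^{3/2}\to0$. This contradicts (E1). \qed

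\subsection{Proof of Theorem \ref{pivot}}

Put $\mathbf E_j=(\hC^{(j)}-\bC_w)/F$. Theorem \ref{main} and \eqref{temporal}
apply jointly to these $BMN$ quadratic forms. Delete from each form the terms
that involve one of the first $r$ times of its stretch. By \eqref{temporal}, the
deleted part of $\bar A_{kl}$ has squared Frobenius norm $\lesssim rF^2/T$, and
the same bound holds for the variance of the deleted form. The remaining forms
of different stretches are separated by more than $r$ in time. Their covariances
are at most $\delta(r)F^2$ by Lemma \ref{cumlemma}, since every partition in
\eqref{LS} has a block that meets both forms. Letting $T\to\infty$ and then
$r\to\infty$ shows that the cross-covariances of the $\mathbf E_j$ vanish in the
limit. We may pass to a subsequence on which $\Gamma\to\Gamma_\infty$. Then the
$\vect(\mathbf E_j)$ converge jointly to independent $N(0,\Gamma_\infty)$
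vectors. Part (c) follows by the delta method.

(a) By Remark \ref{rankone}, $\bC_w=\sigma\mathbf u\mathbf v^\top$ with unit
vectors $\mathbf u,\mathbf v$ and $\sigma/F\to\infty$. We may assume that
$\mathbf u$ and $\mathbf v$ converge. Let
$(\hat\sigma,\hat{\mathbf u},\hat{\mathbf v})$ be the leading singular triple of
$\overline\bC$. Then $\hat\sigma=\sigma+O_\PP(F)$. Projecting the identity
$\hat\sigma\hat{\mathbf u}=\overline\bC\hat{\mathbf v}$ on $\mathbf u^\perp$
gives
\[
\|\hat U^\top\mathbf u\|=\|(I-\mathbf u\mathbf u^\top)\hat{\mathbf u}\|
=O_\PP(F/\sigma),
\]
and likewise for $\mathbf v$. Hence
$\hat U^\top\bC_w\hat V=O_\PP(F^2/\sigma)=o_\PP(F)$. The statistic $H$ does not
depend on the choice of bases, so we may let $\hat U$ and $\hat V$ converge in
probability to matrices $U_\infty$ and $V_\infty$. Then the $Z_j/F$ converge
jointly to $\Omega^{1/2}G_j$, where the $G_j$ are independent standard normal
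vectors and
\[
\Omega=(V_\infty\otimes U_\infty)^\top\Gamma_\infty(V_\infty\otimes U_\infty).
\]
If $\epsilon=0$ and $\Omega$ is invertible, the limit of $H$ is Hotelling's
statistic of $G_1,\dots,G_B$, which has the law $\mathcal F_{m,B-m}$. If
$\epsilon>0$, the limit is at most this statistic. Indeed, with $S_G$ the sample
covariance matrix of the $G_j$, the limiting quadratic form is
\[
\sup_{x\ne0}\frac{(x^\top\Omega^{1/2}\bar G)^2}
{x^\top\Omega^{1/2}S_G\Omega^{1/2}x+\epsilon\|x\|^2}
\le\bar G^\top S_G^{-1}\bar G .
\]

(b) Acceptance implies
$D(\overline\bC)=\|\bar Z\|^2\lesssim\tr S+\epsilon F^2$. Since $D^{1/2}$ is
$1$-Lipschitz, it follows that
$D(\bC_w)\lesssim F^2(1+\sum_j\|\mathbf E_j\|_F^2)$. The last sum has bounded
expectation, and Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{minimax}(a)}

Choose points $x_1,\dots,x_J\in(-1,1)^2$ at which interpolation by polynomials
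of degree less than $\gamma$ is uniquely solvable. Surround them by squares
$S_1,\dots,S_J\subset[-1,1]^2$. If the squares are small enough, the following
holds by continuity of the matrix inverse. For arbitrary probability measures
$\nu_j$ on $S_j$, there are uniformly bounded coefficients $c_j$ such that
$\sum_jc_j\int P\,d\nu_j=P(0)$ for all these polynomials $P$.

For a large constant $L_0$ put
\[
w=\max\big\{(\lambda^2/(n^2T))^{1/(2\gamma+2)},\ L_0\lambda/n\big\},
\qquad \mu=n^2w^2/\lambda^2\ge L_0^2 .
\]
Then $w\to0$. For each $k$, let $\nu_j$ be the empirical law of those vectors
$(\s_i-\s_{i'}-\h_k)/w$ that lie in $S_j$, and let $\mathcal N_j$ be their
number. Let $W^S_k$ give the weight $c_j/\mathcal N_j$ to each of the
corresponding pairs. If some $\mathcal N_j$ is zero, we accept the hypothesis
and set $\hC=0$. Otherwise Taylor's formula gives
$\|\bC_w-\bC\|_F\lesssim w^\gamma\lesssim\varepsilon_n$.

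Apply Lemma \ref{pairs} with Chebyshev's and Markov's inequalities. For $L_0$
large, there is an event of $\Q$-probability at least $1-\eta/2$ on which all
$\mathcal N_j\gtrsim\mu$ and
\[
F^2\lesssim T^{-1}(\lambda^{-2}+\mu^{-1})\lesssim\varepsilon_n^2 .
\]
The bound for $\hC$ now follows from the boundedness of $\Gamma$. The bound for
the type II error follows from Theorem \ref{pivot}(b) and the Lipschitz property
of $D^{1/2}$.

Whenever the weights are defined, the sum of their absolute values is bounded.
Then $F\lesssim T^{-1/2}$, while eventually $\|\bC_w\|_F\ge1/(2\kappa)$. Theorem
\ref{pivot}(a) thus applies along every sequence of such sites and of separable
processes in $\mathcal P_\gamma$. This gives the uniform level. \qed

\subsection{Proof of Theorem \ref{minimax}(b)}\label{lower}

\textbf{Step 1 (two Gaussian processes).} Let $\varphi\ge0$ be a smooth even
function on $\R^2$, supported in the ball of radius $1/4$, with
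$\int\varphi^2=1$. Put $\psi=\varphi*\varphi$ and $\chi=\psi*\psi$. Then
$\psi(0)=1$, and the Fourier transforms satisfy
$0\le\hat\chi=\hat\psi^2\le\hat\psi\le1$. Choose $R_0$ such that
$\psi(\h_k/R_0)\ge1/2$ for all $k$. Choose $w_0<1$ smaller than all distances
between the points $\mathbf0,\pm\h_1,\dots,\pm\h_M$. For $w\le w_0$ and
$0<\theta\le w^\gamma/8$, define
\begin{align*}
C_S(\h)&=\psi(\h/R_0)+w^\gamma\psi(\h/w)+1\{\h=\mathbf0\},\\
C_T(v)&=(2N+1)1\{v=0\}+1\{|v|\in\{v_1,\dots,v_N\}\},\\
\Delta(\h)&=\chi((\h-\h_1)/w)+\chi((\h+\h_1)/w),
\end{align*}
and let $C_0=C_SC_T$ and $C_1=C_0+\theta\Delta(\h)1\{|v|=v_1\}$.

Since $\hat C_T\ge1$, the part $w^\gamma\psi(\h/w)C_T(v)$ of $C_0$ has Fourier
transform at least $w^{\gamma+2}\hat\psi(w\xi)$. The transform of $C_1-C_0$ has
modulus at most $4\theta w^2\hat\psi(w\xi)$. Hence both functions
$\frac12C_0\pm(C_1-C_0)$ are positive definite, and $C_1$ is a covariance.

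The centered Gaussian processes with covariances $C_0$ and $C_1$ have bounded
variance, bounded range, and bounded $\gamma$-H\"older norms away from the
origin, uniformly in $w$ and $\theta$. They therefore belong to
$\mathcal P_\gamma$. The first is separable, with
$\bC_{kl}=\psi(\h_k/R_0)\in[1/2,1]$. For the second, only $\bC_{11}$ changes, by
$\theta\chi(0)$. The upper left $2\times2$ minor then has order $\theta$, so
that $D(\bC)\gtrsim\theta^2$.

\medskip\noindent
\textbf{Step 2 (divergence).} Given the sites, put
$\Sigma_S=(C_S(\s_i-\s_{i'}))$ and $\Delta_S=(\Delta(\s_i-\s_{i'}))$. Let
$\Sigma_0,\Sigma_1$ be the two covariance matrices of the data, and let
$\mathbf E=\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$. By Step 1,
$\|\mathbf E\|_{op}\le1/2$. The temporal factor of $\Sigma_0$ dominates $I_T$.
The conditional Kullback--Leibler divergence therefore satisfies
\begin{equation}\label{KL}
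\mathrm{KL}=\tfrac12\{\tr\,\mathbf E-\log\det(I+\mathbf E)\}
\le\tfrac12\|\mathbf E\|_F^2
\le T\theta^2\|\Sigma_S^{-1/2}\Delta_S\Sigma_S^{-1/2}\|_F^2 .
\end{equation}

\medskip\noindent
\textbf{Step 3 (the three terms).} Let $c>0$ be small.

(i) Take $w=w_0$ and $\theta=c/(\lambda\sqrt T)$. Define
$G:L^2([-1,\lambda+1]^2)\to\R^n$ by
$(Gg)_i=\int w^{-1}\varphi((\s_i-x)/w)g(x)\,dx$. Then
$\Sigma_S\succeq w^\gamma GG^*$, so $\|\Sigma_S^{-1/2}G\|_{op}\lesssim1$.
Moreover $\Delta_S=G\Phi G^*$, where $\Phi$ is the integral operator with kernel
$w^{-2}\sum_\pm\psi((x-y\pm\h_1)/w)$. Its squared Hilbert--Schmidt norm is
$O(\lambda^2)$. By \eqref{KL}, $\mathrm{KL}\lesssim c^2$.

(ii) Take $w=(\lambda^2/(n^2T))^{1/(2\gamma+2)}$ and $\theta=cw^\gamma$. We have
$\Sigma_S\succeq I_n$ and $E_\Q\|\Delta_S\|_F^2\lesssim n^2w^2/\lambda^2$. By
\eqref{KL}, $E_\Q\mathrm{KL}\lesssim c^2$.

(iii) Take $w=c\lambda/n$ and $\theta=w^\gamma/8$. The two conditional laws
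coincide unless $\Delta_S\ne0$, and this event has probability
$\lesssim n^2w^2/\lambda^2=c^2$.

In (ii) and (iii), eventually $w\le w_0$. In all three cases the total variation
distance is at most $\eta$ for small $c$, by Pinsker's inequality in (i) and
(ii). Choose the case that corresponds to the largest term in \eqref{rate}. \qed

\section{Technical results}\label{appB}

The first lemma is related to the inequalities of Finner \cite{Fin} and of Mingo
and Speicher \cite{MS}. We include its short proof.

\begin{lemma}\label{graph}
Consider a connected multigraph with $k\ge2$ edges $e=(e^-,e^+)$ and minimal
degree at least two, where a loop counts twice. Let $B_e$ be non-negative
matrices indexed by $\Z^3$, with $\|B_e\|_F\le F$ and
$\|B_e\|_{op}\le\rho\le F$. Let $S=\sum_x\prod_eB_e(x_{e^-},x_{e^+})$, where $x$
runs over all labelings of the vertices by $\Z^3$. Then $S\le F^k$. If $k\ge3$,
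then $S\le\rho F^{k-1}$.
\end{lemma}

\begin{proof}
Let $f_e$ be non-negative functions of several discrete variables, such that
each variable occurs in at least two of the functions. Then
\begin{equation}\label{CS}
\sum\prod_ef_e\le\prod_e\|f_e\|_{\ell^2}.
\end{equation}
To see this, sum over one variable at a time, using the Cauchy--Schwarz
inequality and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$. In our graph each
vertex meets at least two distinct edges, and the diagonal of $B_e$ has $\ell^2$
norm at most $F$. Hence $S\le F^k$.

Let $k\ge3$. Suppose first that some vertex meets at least three distinct edges.
Fix its label $x$ and apply \eqref{CS} to the other labels. An edge $e$ at this
vertex leaves a factor $y_e(x)$, which is a row norm, a column norm or a
diagonal entry of $B_e$. Thus $y_e\le\rho$ and $\|y_e\|_{\ell^2}\le F$. Bound
one of these factors by $\rho$ and apply \eqref{CS} to the others.

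Otherwise each vertex meets exactly two distinct edges. The graph is then a
cycle, or a path with a loop at each end. Up to transposes, $S$ equals
$\tr(B_1\cdots B_k)$ or
$\mathrm{diag}(B_1)^\top B_2\cdots B_{k-1}\mathrm{diag}(B_k)$. Both are at most
$F^2\rho^{k-2}$.
\end{proof}

We use Davydov's covariance inequality \cite{Dav}. If $G$ is a function of $X_U$
and $G'$ is a function of $X_V$, and if $1/a+1/a'<1$, then
\begin{equation}\label{dav}
|\Cov(G,G')|\lesssim\beta(U,V)^{1-1/a-1/a'}\|G\|_a\|G'\|_{a'} .
\end{equation}

\begin{lemma}\label{cumlemma}
Assume \eqref{mix}. Let $k\ge2$ and $q\in(2k,\infty]$ satisfy
$\sum_{r\ge1}r^{6k-4}\beta(r)^{1-2k/q}<\infty$. For $j\le2k$, let $Y^{(j)}_z$ be
a centered function of $X_z$ with $\|Y_z^{(j)}\|_q\le1$. Let $A_1,\dots,A_k$ be
matrices, not necessarily symmetric, with $\|\bar A_e\|_F\le F$ and
$\|\bar A_e\|_{op}\le\rho\le F$. Put
$Q_e=\sum_{z,z'}a_e(z,z')Y_z^{(2e-1)}Y_{z'}^{(2e)}$. Then
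\[
|\cum(Q_1,\dots,Q_k)|\lesssim
\begin{cases}F^2,&k=2,\\ \rho F^{k-1},&k\ge3.\end{cases}
\]
These bounds hold for the sum of the absolute values of the terms in \eqref{LS}
below. For $k=2$, the terms in which the cells of some block have diameter
greater than $r$ contribute at most $\delta(r)F^2$. Here $\delta(r)\to0$, and
$\delta$ depends only on $q$, $\Psi$ and $\beta$.
\end{lemma}

\begin{proof}
To a partition $\pi$ of $\{1,\dots,2k\}$ attach the multigraph whose vertices
are the blocks and whose $e$th edge joins the blocks containing $2e-1$ and $2e$.
The formula of Leonov and Shiryaev \cite{LS} gives
\begin{equation}\label{LS}
\cum(Q_1,\dots,Q_k)=\sum_\pi\sum_{z_1,\dots,z_{2k}}\ \prod_{e}a_e(z_{2e-1},z_{2e})
\prod_{P\in\pi}\cum(Y^{(j)}_{z_j}:j\in P),
\end{equation}
where $\pi$ runs over the partitions whose graph is connected. Blocks of size
one contribute zero, so we may assume that all degrees are at least two.

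Suppose that the cells of a block $P$ have diameter $d\ge2$. Its points can then
be split into two groups at distance at least $(d-1)/(2k)$. The cumulant is a
polynomial in mixed moments, and it vanishes if the two groups are made
independent. By \eqref{dav}, doing so changes each mixed moment by at most a
multiple of
\[
\phi(d):=\beta\big((d-1)_+/(2k)\big)^{1-2k/q}.
\]
The cumulant of the block is therefore $O(\phi(d))$. For $d\le1$ the same bound
follows from H\"older's inequality.

Insert these bounds in \eqref{LS} and sum over the points within the cells. This
replaces $a_e$ by $\bar A_e$. For $j\in P$ write $[z_j]=x_P+u_j$, where the
offset $u_j$ is zero for the smallest element of $P$. For fixed offsets, the sum
over $(x_P)$ is the sum in Lemma \ref{graph} with
\[
B_e(x,y)=\bar A_e(x+u_{2e-1},\,y+u_{2e}).
\]
These matrices have the same norms as $\bar A_e$. Finally, a block has
$O((1+d)^{6k-4})$ configurations of offsets with diameter $d$, and
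$\sum_d(1+d)^{6k-4}\phi(d)<\infty$. The tail of this series gives $\delta(r)$.
\end{proof}

\begin{lemma}\label{pairs}
Let Assumption \ref{design} hold, and let $w\le1$ and
$\mu=n^2w^2/\lambda^2\ge1$. Let $S\subset[-\lambda_0/2,\lambda_0/2]^2$ be a
square with side of order $w$. Let $\mathcal N$ be the number of ordered pairs
$i\ne i'$ with $\s_i-\s_{i'}\in S$, and let $r_x$ be the number of these pairs
that have a site in the spatial cell $x$. Then, for $k=2,3$,
\[
E_\Q\mathcal N\asymp\mu,\qquad \Var_\Q(\mathcal N)\lesssim\mu^{3/2},\qquad
\sum_xE_\Q r_x^k\lesssim\mu(1+\mu/\lambda^2)^{k-1}.
\]
\end{lemma}

\begin{proof}
The density of $\s_1-\s_2$ is of order $\lambda^{-2}$ on $S$, which gives the
mean. Disjoint pairs are independent, so the variance is $O(\mu+\mu^2/n)$, and
$n\ge\sqrt\mu$.

Expand $r_x^k$ as a sum over $k$ pairs, and regard the pairs as the edges of a
graph. Different components are independent. In a component with $j$ vertices,
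choose a spanning tree rooted at a site in the cell $x$. After summation over
the indices, this component contributes at most a multiple of
\[
n^j\lambda^{-2}(w^2/\lambda^2)^{j-1}\le(\mu/\lambda^2)^{j/2}.
\]
The graph has between $2$ and $2k$ vertices. Hence
$E_\Q r_x^k\lesssim\mu/\lambda^2+(\mu/\lambda^2)^k$. There are $O(\lambda^2)$
cells, and the claim follows.
\end{proof}

\end{document}
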